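# Lifting the Photon-Loss Ceiling of Fock-State Dark-Matter Searches with a Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of $N$ cavities sharing an $m$-photon Fock state scans for wave-like dark matter at a rate proportional to $N^2(m+1)$. This holds only until $m$ nears the ratio of the cavity lifetime to the dark-matter coherence time, after which photon loss caps the rate. We remove the cap by storing the amplitude of the stimulated photon from $K$ short shots and measuring it in the Fourier basis. The memory can consist of cavities as lossy as the sensors. Including decay, heating and dephasing, and assuming ideal control, we prove that the scan rate keeps growing linearly with $m$. The optimized rate then scales as the cube of the total number of cavities instead of the square. At low temperature, $\log_2(K+1)$ memory cavities suffice. We also bound the scan rate of every shot-based protocol with a $D$-level memory, and show that ours is optimal up to a constant factor at low temperature.

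## I. Introduction

A search for axion or dark-photon dark matter (DM) must scan an unknown mass, so its reach is set by its scan rate. Photon counting replaces vacuum noise with the much smaller thermal occupation $n$ of the cavity [1]. Entanglement makes the rate of an array quadratic in the number $N$ of cavities [2], and a Fock state $|m\rangle$ stimulates the signal by a factor $m+1$ [3]. Freiman et al. [4] combined the three and obtained a rate proportional to $N^2(m+1)/n$.

The Fock state, however, survives only for a time $1/m\gamma$, where $\gamma$ is the cavity decay rate. Appendix G of Ref. [4] accordingly finds an optimum at $m+1\approx0.465/\gamma\tau_{\rm DM}$, with $\tau_{\rm DM}$ the DM coherence time. The best rate of that protocol is of order

$$
\mathcal R_0=\frac{2\pi N^2g^4}{\zeta^2\gamma^2n},\tag{1}
$$

where $g$ is the DM coupling to one cavity and $\zeta$ is the target signal-to-noise ratio (SNR). More photons cannot raise this ceiling.

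The known alternatives each give something up. Squeezing with homodyne readout [5] has no such ceiling, but it forfeits the factor $1/n$. Continuous two-mode squeezing keeps both advantages [6], but it assumes a lossless idler and a spectrally resolving photon counter, and idler loss destroys the factor $1/n$ [7,8]. Pulsed squeezing protocols [8,9] are subject to the ceiling, as we show below. Recent Grover-type searches [10] address a different regime, in which a register stays coherent over many DM coherence times.

Here we keep both the factor $1/n$ and unlimited growth with $m$, using no component better than the sensing cavities. The memory has to last for at most one DM coherence time.

Several ingredients come from earlier work. Spectral photon counting was analyzed in Ref. [11], and McCuller proposed performing it with quantum memories [12]. Binary storage of a photon's arrival time is due to Khabiboulline et al. [13], and a Fourier transform of a stored photon appears in Ref. [14]. Memory advantages for other signal-learning tasks are studied in Ref. [15]. To our knowledge, the new elements are the use of a repeatedly refreshed Fock state as a coherent preamplifier for such a memory, the resulting scan rate, and the matching memory bound.

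## II. The Protocol

We use $N$ sensing cavities and $K\ge2$ memory cavities. The memory cavities are tuned outside the scanned band. A *frame* consists of $K$ shots, and shot $k$ has four steps:

1. Prepare $|m\rangle$ in the primary sensing cavity and vacuum in the other sensors. Move the state into the symmetric mode with the entanglement-distribution (ED) gate of Ref. [4].
2. Wait for a time $\tau$, then undo the ED gate.
3. Empty memory cavity $k$. Apply the exchange
$$
|m+1\rangle|0\rangle_k\;\longleftrightarrow\;|m\rangle|1\rangle_k\tag{2}
$$
between it and the primary cavity, leaving all other number states unchanged.
4. Reset the sensors.

After the last shot, a beamsplitter network Fourier transforms the memory modes $b_k$, and we count photons in the outputs

$$
c_j=K^{-1/2}\sum_{k=1}^Ke^{-2\pi ijk/K}b_k .
$$

Shots start at times $t_k=k\tau_c$, where $\tau_c\ge\tau$ includes all overhead. A frame lasts $T=K\tau_c$.

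Step 3 replaces the measurement made in Ref. [4]. It leaves the sensor in $|m\rangle$ whether or not a photon was gained, so the reset does not reveal which shot gained one. A photon loss, which is much more likely than a gain, spoils only its own shot and writes nothing to the memory.

## III. Enhanced Signal Amplitude

### A. Interaction and figure of merit

As in Ref. [4], the DM drives all sensors in phase:

$$
H=f(t)\sum_{i=1}^Na_i^\dagger+\text{h.c.},\qquad
\mathbb E\,f(t+s)f^*(t)=g^2C(s)e^{i\Delta s}.\tag{3}
$$

Here $C(s)=e^{-|s|/\tau_{\rm DM}}$, $\Delta$ is the unknown detuning, and the overall phase of $f$ is uniformly random. Every cavity, sensor or memory, has the dissipator

$$
\gamma(1+n)\mathcal D[a]+\gamma n\mathcal D[a^\dagger]+\gamma_\phi\mathcal D[a^\dagger a].
$$

We write $\Gamma=\gamma+\gamma_\phi$ and $x=(m+1)\gamma\tau$.

We work in the background-limited regime. The SNR of a statistic is its mean shift at order $g^2$, divided by its standard deviation without DM. For a run of duration $\tau_{\rm tot}$ we use the standard frequency-integrated scan rate [5,6],

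$$
\mathcal R=\frac1{\zeta^2\tau_{\rm tot}}\int d\Delta\;\mathrm{SNR}^2(\Delta).\tag{4}
$$

This is the sweep speed at which each mass accumulates an SNR of $\zeta$. For long shots it differs from the convention of Ref. [4] by a factor $\pi/2$. We apply Eq. (4) to all protocols.

### B. The ceiling without a memory

Consider the protocol of Ref. [4] with $\gamma\tau\ll1$, $n\ll1$, and no dephasing or overhead. Each shot has background probability $nxe^{-x}$ and signal probability

$$
(m+1)e^{-x}Ng^2\int_{-\tau}^{\tau}ds\,(\tau-|s|)\,C(s)e^{i\Delta s}.
$$

Parseval's theorem gives

$$
\frac{\mathcal R}{\mathcal R_0}=xe^{-x}\int_{-1}^1dy\,(1-|y|)^2e^{-2|y|\tau/\tau_{\rm DM}}\le\frac2{3e}\approx0.245 .\tag{5}
$$

For $x\ll1$ and $\tau\gg\tau_{\rm DM}$, this reduces to the loss-free law

$$
\mathcal R_{\rm ideal}=(m+1)\gamma\tau_{\rm DM}\,\mathcal R_0\;\propto\;N^2(m+1).\tag{6}
$$

At the optimum of Ref. [4], $x=1$ and $\tau=2.15\,\tau_{\rm DM}$, it equals $0.11\,\mathcal R_0$.

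The ceiling comes from lost frequency resolution. A shot shorter than $\tau_{\rm DM}$ accepts thermal photons from a band $1/\tau$, while the signal occupies only $1/\tau_{\rm DM}$. The Fourier transform over a frame restores this resolution.

### C. Storing the stimulated amplitude

Let $P$ and $p$ be the probabilities that, without DM, the primary cavity holds $m$ and $m+1$ photons after step 2. Equation (2) transfers the coherence between these two levels to the memory. To first order in $f$, the stored amplitude is

$$
\langle b_k\rangle=B_k=-i\int_0^\tau dt\,h(t)f(t_k+t).\tag{7}
$$

Appendix A shows that $h$ is real and that, for $nx<1$,

$$
P\ge e^{-m\Gamma\tau-2nx},\qquad p\le nxP,\qquad
h(t)\ge h_0\equiv\sqrt{N(m+1)}\,e^{-\gamma\tau/2}\,W,\tag{8}
$$

where $W=(1-nx)P-\gamma_\phi\tau/2$. We assume $W>0$.

Thus the stored amplitude carries the full gain $\sqrt{N(m+1)}$. The stored background $p$ remains proportional to $n$, even when photon losses are frequent.

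## IV. Signal, Noise, and SNR

From the photon counts we form

$$
Y_d=\sum_je^{2\pi ijd/K}c_j^\dagger c_j=\sum_{k=1}^Kb_k^\dagger b_{k+d},\qquad d=1,\dots,K-1,\tag{9}
$$

with indices taken modulo $K$. These operators commute, and $Y_d^\dagger=Y_{K-d}$.

*Signal.* Storage multiplies the amplitude in cavity $k$ by a factor $\ell_k\ge e^{-\Gamma T/2}$. For a given $f$ the shots are independent. Hence, at order $g^2$ and for $k\ne l$, we have $\langle b_k^\dagger b_l\rangle=\ell_k\ell_lM_{l-k}$, where

$$
M_{l-k}=\mathbb E\,B_k^*B_l=g^2\int ds\;r\big(s-(l-k)\tau_c\big)\,C(s)e^{i\Delta s}\tag{10}
$$

and $r(s)=\int h(t)h(t+s)\,dt$. Summing over $k$,

$$
s_d\equiv\langle Y_d\rangle=A_dM_d+A_{K-d}M_{d-K},\qquad
A_d=\sum_{k=1}^{K-d}\ell_k\ell_{k+d}\ge(K-d)e^{-\Gamma T}.\tag{11}
$$

*False positives.* Without DM, the memory cavities are independent and diagonal in photon number. Their occupations $p_k$, including heating during storage, are at most

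$$
\bar p=n(xP+\gamma T).
$$

Only terms that conserve the photon number of each cavity have a nonzero mean. Therefore

$$
\langle Y_d\rangle_0=0,\qquad
\langle Y_d^\dagger Y_{d'}\rangle_0=\delta_{dd'}\sum_kp_{k+d}(1+p_k),\tag{12}
$$

and the last sum is at most $V=K\bar p(1+\bar p)$.

The first identity holds for any number-diagonal memory state. Unknown or drifting heating and dephasing rates therefore cannot bias $Y_d$. By contrast, dephasing biases the in-situ background estimate of Ref. [4], which is related to the subtraction scheme of Ref. [16].

*Signal-to-noise ratio.* To test the detuning $\Delta$, we use the real statistic $Y=\sum_ds_d^*(\Delta)Y_d$. Its mean is $\sum_d|s_d|^2$ and its null variance is at most $V\sum_d|s_d|^2$. Each frame thus contributes

$$
\mathrm{SNR}^2(\Delta)\ge V^{-1}\sum_{d=1}^{K-1}|s_d(\Delta)|^2.\tag{13}
$$

The same data serve for every $\Delta$.

## V. Scan Rate and Sensitivity

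### A. Scan rate with a lossy memory

Integrating Eq. (13) over $\Delta$ (Appendix B) gives our main result:

$$
\boxed{\;\frac{\mathcal R}{\mathcal R_0}\ge\frac23\,K_{\rm eff}\,\frac{\tau}{\tau_c}\,
\frac{x^2W^4\,e^{-2\gamma\tau-2\Gamma T}}{(xP+\gamma T)(1+\bar p)}\;}\tag{14}
$$

with

$$
K_{\rm eff}=2\sum_{d=1}^{K-1}\Big(1-\frac dK\Big)^2e^{-2d\tau_c/\tau_{\rm DM}}.
$$

The right side increases with $P$, so $P$ may be replaced by its lower bound in Eq. (8).

For an explicit form, take $n\le0.01$ and $\gamma_\phi\le\gamma/10$, which covers the parameters of Ref. [4]. Choose $x=0.3$ and $T\le T_*\equiv\min(\tau_{\rm DM},\,0.01/\gamma)$. Then

$$
\mathcal R\ge\frac{\tau}{\tau_c}\,\frac{K-3}{35}\,\mathcal R_0 .\tag{15}
$$

With negligible overhead, this has two consequences.

*No saturation in photon number.* We may take $K=\lfloor(m+1)\gamma T_*/0.3\rfloor$. The rate then grows as $N^2(m+1)/n$ for arbitrarily large $m$, at any cavity quality factor. It exceeds the ceiling (5) by a factor proportional to $K$.

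The prefactor can be larger than in Eq. (15). Suppose $\tau\ll\tau_{\rm DM}\ll T$, $\gamma T\ll x\ll1$ and $n\ll1$. Then $K_{\rm eff}\to\tau_{\rm DM}/\tau$, and the right side of Eq. (14) approaches $\frac23\mathcal R_{\rm ideal}/\mathcal R_0$.

*Cubic scaling with array size.* Out of $N_{\rm tot}$ identical cavities, use one third as memory. Then

$$
\mathcal R\ge\frac{4N_{\rm tot}^2(N_{\rm tot}-9)}{945}\,\frac{2\pi g^4}{\zeta^2\gamma^2n}.\tag{16}
$$

The protocol of Ref. [4] scales as $N_{\rm tot}^2$ even with unlimited photons. Equation (16) needs only a fixed photon number per sensor, $(m+1)/N=0.15/\gamma T$, which is 15 for the cavities of Ref. [4]. At a fixed scan rate, the reach in the kinetic mixing $\epsilon\propto g$ improves as $N_{\rm tot}^{-3/4}$ instead of $N_{\rm tot}^{-1/2}$.

### B. A logarithmic memory

When $Kn\lesssim1$, a frame rarely contains two photons. We can then store the shot index in binary in $q$ cavities, with $K=2^q-1$. Appendix C shows that

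$$
\frac{\mathcal R}{\mathcal R_0}\ge\frac23\,K_{\rm eff}\,\frac{\tau}{\tau_c}\,
\frac{x^2W^4\,(1-nx)^{2K}\,e^{-2\gamma\tau-2q(\Gamma+3n\gamma)T}}{xP+q\gamma T/K}.\tag{17}
$$

Each added cavity roughly doubles the scan rate, provided that $m$ doubles too and $q\Gamma T\ll1$.

The table evaluates Eq. (17) for the parameters of Ref. [4]: $\gamma\tau_{\rm DM}=0.01$, $\gamma_\phi=\gamma/10$ and $n=1.2\times10^{-3}$. We set $x=0.3$ and $T=\tau_{\rm DM}$. All rows neglect overhead and have the same number of sensors.

| Protocol | $m$ | $\mathcal R/\mathcal R_0$ |
|---|---|---|
| Ref. [4] at its stated optimum, Eq. (5) | 45 | $0.11$ |
| Ref. [4] at any $m$, Eq. (5) | any | $\le0.245$ |
| Binary memory, $q=5$ | 929 | $\ge0.79$ |
| Binary memory, $q=7$ | 3809 | $\ge3.1$ |

### C. How much memory is needed

Consider any protocol made of shots of length $\tau$. In each shot, the sensors start in an arbitrary state, of any energy and possibly entangled with noiseless ancillas. They evolve freely and then undergo an arbitrary operation. All operations may depend on earlier outcomes. Only classical data and a $D$-level quantum system pass from one shot to the next.

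For $\gamma_\phi=0$ and $0<n\le1/2$, Appendix D proves

$$
\boxed{\;\frac{\mathcal R}{\mathcal R_0}\le\frac23+4n\Lambda+4\kappa\,(D-1)\;}\tag{18}
$$

where

$$
\Lambda=\frac{\tau_{\rm DM}}{2\tau},\qquad
\kappa=1+\min\Big\{\tfrac12n\Lambda(\Lambda+1),\;\log_2\tfrac1n+3n\Lambda\Big\}.
$$

The case $D=1$ covers prepare–wait–measure protocols with Fock, cat, grid or squeezed probes, including those of Refs. [3,4,8,9]. None of them exceeds a constant times $\mathcal R_0$ unless $\tau\lesssim n\tau_{\rm DM}$. The term $4n\Lambda$ allows for correlating phase-sensitive records, and it lacks the factor $1/n$. At $T=\tau_{\rm DM}$, and with $\gamma\tau_{\rm DM}\le0.01$, Eq. (15) therefore beats every memoryless protocol of the same shot length by a factor of order $\min(K,1/n)$.

A noiseless binary memory has $D=K+1$ and obeys Eq. (17) without the terms containing $q$. At $T=\tau_{\rm DM}$ we have $\Lambda=K/2$, so Eqs. (17) and (18) both scale as $D$. The binary protocol is thus optimal for its memory size and shot length. This holds up to a constant for $D\lesssim n^{-1/2}$, and up to a factor of order $\log(1/n)$ for $D\lesssim1/n$.

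## VI. Discussion and Outlook

The saturation of Fock-state searches results from measuring after every shot. A memory made of the same cavities removes it, and the gain is proportional to the number of shots stored. Equation (18) shows that, at low temperature, no choice of probe state can replace this memory.

These are analytic results for ideal control, and the limit now moves from cavity loss to control quality in three ways:

- **Speed.** Overhead enters through $\tau/\tau_c$, so a dead time $\tau_d$ limits the gain to order $\tau_{\rm DM}/\tau_d$.
- **ED gates.** Uniform photon loss, with transmission $F$ per gate, replaces the bound on $P$ by $F^{2m}$ times that bound and multiplies the rate by $F^2$. We therefore need $m(1-F)\lesssim1$.
- **Write errors.** Incoherent false writes add to $p$ and should stay below $nx$ per shot.

The memory entries in the table need sub-microsecond cycles and Fock states well beyond the 100 photons of Ref. [17]. They illustrate the scaling and are not projections for present hardware. The constants in Eqs. (17) and (18) also differ by a factor of order $10^2$, and the exact optimum for a given $D$ remains open.

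## Appendix A: One shot with decay, heating and dephasing

Dephasing is an average over independent Brownian phases $\phi_i(t)$ of variance $\gamma_\phi t$. For fixed phases the dynamics is linear. Put $\eta=e^{-\gamma\tau}$ and

$$
z_t=N^{-1}\sum_ie^{-i[\phi_i(\tau)-\phi_i(t)]}.
$$

The symmetric mode $a_s=N^{-1/2}\sum_ia_i$ evolves as

$$
a_s(\tau)=\sqrt\eta\,\Big[z_0\,a_s(0)+\sqrt{1-|z_0|^2}\,v\Big]+\sqrt{1-\eta}\,e+\alpha,\tag{A1}
$$

$$
\alpha=-i\sqrt N\int_0^\tau dt\,e^{-\gamma(\tau-t)/2}z_t\,f(t_k+t).
$$

Here $v$ is a combination of the other array modes, which start in vacuum, and $e$ is a thermal mode of occupation $n$.

For $\alpha=0$, this is a Gaussian channel with transmission $\lambda=\eta|z_0|^2$ and added occupation $\nu=(1-\eta)n$. It equals pure loss of transmission $\lambda/G$ followed by a quantum-limited amplifier of gain $G=1+\nu$ [18]. The input $|m\rangle$ therefore becomes number-diagonal, with populations

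$$
P_j=\sum_{i\le m}\binom mi\Big(\frac\lambda G\Big)^i\Big(1-\frac\lambda G\Big)^{m-i}\binom ji\,G^{-i-1}\Big(\frac\nu G\Big)^{j-i}.\tag{A2}
$$

Note that $(m+1)\nu\le nx$. The term $i=m$ gives

$$
P_m\ge\lambda^mG^{-2m-1}\ge\lambda^me^{-2nx}.
$$

Since $\binom{m+1}{i}\le(m+1)\binom mi$ for $i\le m$, we also have $P_{m+1}\le nxP_m$.

Now average over the phases, so that $P=\mathbb EP_m$ and $p=\mathbb EP_{m+1}$. We have

$$
\mathbb E|z_0|^2=\frac1N+\Big(1-\frac1N\Big)e^{-\gamma_\phi\tau}\ge e^{-\gamma_\phi\tau}.
$$

Jensen's inequality then yields the first two bounds of Eq. (8).

To first order, the displacement adds $[\alpha a_s^\dagger-\alpha^*a_s,\rho]$ to the state. The $\langle m+1|\cdot|m\rangle$ element of this term is $\alpha\sqrt{m+1}\,(P_m-P_{m+1})$. The exchange (2), followed by a trace over the sensor, maps this element to $\langle1|\rho|0\rangle=\langle b_k\rangle$. This gives Eq. (7) with

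$$
h(t)=\sqrt{N(m+1)}\,e^{-\gamma(\tau-t)/2}\;\mathbb E\big[(P_m-P_{m+1})z_t\big].
$$

The expectation is real, by the symmetry $\phi\to-\phi$. Since $0\le P_m-P_{m+1}\le1$, it is at least

$$
\mathbb E(P_m-P_{m+1})-\mathbb E(1-\mathrm{Re}\,z_t)\ge(1-nx)P-\gamma_\phi\tau/2=W.
$$

This completes Eq. (8). Uniform loss in the two ED gates changes $(\lambda,\nu,\alpha)$ to $(F^2\lambda,F\nu,\sqrt F\alpha)$, which gives the modification stated in Sec. VI.

## Appendix B: Integration over the detuning

Equations (10) and (11) and Parseval's theorem give

$$
\int d\Delta\,|s_d|^2=2\pi g^4\int ds\,C(s)^2\Big[A_d\,r(s-d\tau_c)+A_{K-d}\,r\big(s+(K-d)\tau_c\big)\Big]^2.\tag{B1}
$$

The two terms in brackets are supported on $s\ge0$ and $s\le0$, respectively. By Eq. (8), $r(s)\ge h_0^2(\tau-|s|)$ for $|s|\le\tau$. Using $\cosh\ge1$,

$$
\int_{-\tau}^{\tau}ds\,(\tau-|s|)^2e^{-2(d\tau_c+s)/\tau_{\rm DM}}\ge\frac23\tau^3e^{-2d\tau_c/\tau_{\rm DM}}.
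$$

Summing over $d$ with the bound on $A_d$, we find

$$
\sum_d\int d\Delta\,|s_d|^2\ge2\pi g^4h_0^4\,\frac23\tau^3K^2K_{\rm eff}\,e^{-2\Gamma T}.\tag{B2}
$$

Divide by $\zeta^2V$ and by the frame time $K\tau_c$. Inserting $h_0^4\tau^2=N^2x^2e^{-2\gamma\tau}W^4/\gamma^2$ gives Eq. (14).

The logarithmic derivative of $W^4$ with respect to $P$ is at least $4/P$, while that of the denominator is at most $2/P$. The bound therefore increases with $P$.

For Eq. (15), we substitute the lower bound $P=e^{-0.336}$ and use $\gamma\tau\le0.005$. Then

$$
W\ge0.7122,\qquad xP+\gamma T\le0.2244,\qquad 1+\bar p\le1.0023,\qquad e^{-2\gamma\tau-2\Gamma T}\ge0.9685 .
$$

The coefficient of $K_{\rm eff}\,\tau/\tau_c$ in Eq. (14) thus exceeds $0.0664$.

The function $(1-y)^2e^{-2y}$ is convex on $[0,1]$, so its trapezoidal sum exceeds its integral, $(1-e^{-2})/4$. For $T\le\tau_{\rm DM}$ this gives $K_{\rm eff}\ge0.432K-1$. Finally, $0.0664\,(0.432K-1)\ge(K-3)/35$.

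## Appendix C: The binary memory

Let $|k\rangle$ be the state of $q$ cavities whose photon numbers are the binary digits of $k$. The memory starts each frame in $|0\rangle$. In shot $k$, step 3 becomes the exchange

$$
|m+1\rangle|0\rangle\leftrightarrow|m\rangle|k\rangle .
$$

At the end of the frame we measure in the Fourier basis of $|1\rangle,\dots,|K\rangle$ and assign the value zero to all other outcomes. This measures the cyclic shifts $Y_d=\sum_k|k\rangle\langle k+d|$.

*Noise.* The exchange permutes number states, and the noise preserves number-diagonal states. The null state is therefore diagonal. Hence $\langle Y_d\rangle_0=0$ and $\langle Y_d^\dagger Y_{d'}\rangle_0=\delta_{dd'}\Pi$, where $\Pi$ is the population of $|1\rangle,\dots,|K\rangle$. The memory leaves $|0\rangle$ only through a write or a heating jump, so

$$
\Pi\le V\equiv Kn\,(xP+q\gamma T/K).
$$

*Signal.* At order $g^2$, terms of second order in a single shot are diagonal after the phase average. Coherence thus requires first-order terms from two different shots.

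The exchange moves the sensor only between the levels $m$ and $m+1$. After the trace over the sensor, the only first-order terms that survive are therefore $B_k$ and $B_k^*$. Products $B_kB_l$ average to zero.

Every other factor is nonnegative. Indeed, the exchange, the partial trace and the memory noise all have nonnegative matrix elements in the basis $|y\rangle\langle y'|$ of number states. Consequently $s_d$ is a nonnegative combination of the $M_{l-k}$. Because $r\ge0$, discarding terms can only decrease the Parseval integral (B1).

For $k<l$ we keep the single history

$$
|0\rangle\langle0|\to|0\rangle\langle k|\to|l\rangle\langle k|
$$

and its adjoint. Each other shot before $l$ contributes a factor $1-p\ge1-nx$, and the shots after $l$ contribute 1. Each memory cavity damps these matrix elements at a rate of at most

$$
\gamma(1+n)+2\gamma n+\gamma_\phi/2\le\Gamma+3n\gamma .
$$

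Appendix B therefore applies with

$$
A_d\ge(K-d)(1-nx)^Ke^{-q(\Gamma+3n\gamma)T}
$$

and the new $V$. This gives Eq. (17).

## Appendix D: The limit for a D-level memory

For a state $\rho$ with eigenvalues $p_i$ and a perturbation $\delta\rho$, define

$$
\|\delta\rho\|^2=\sum_{ij}\frac{2|\delta\rho_{ij}|^2}{p_i+p_j}.
$$

We use two standard facts [19]. Every measured statistic has $\mathrm{SNR}\le\|\delta\rho\|$, and this norm cannot increase under a quantum channel. The reduction to bath modes below follows Ref. [20], and frequency-integrated Fisher information was studied in Ref. [21].

### 1. Reduction to bath modes

With $\gamma_\phi=0$, Eq. (A1) shows that the DM enters shot $k$ only through a displacement $\beta_k=\alpha/\sqrt{1-\eta}$ of one thermal mode $e_k$. The shot is therefore a DM-independent channel $\Phi_k$ acting on the classical record, the memory and $e_k$. Direct integration gives

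$$
S_{kl}\equiv\mathbb E\,\beta_k\beta_l^*=\frac{Ng^2}\gamma\int ds\;u(s-t_l+t_k)\,C(s)e^{-i\Delta s},\tag{D1}
$$

where $u(s)=0$ for $|s|>\tau$ and otherwise

$$
u(s)=\frac{\sinh[\gamma(\tau-|s|)/2]}{\sinh(\gamma\tau/2)}\le1-\frac{|s|}\tau .
$$

Let $\vartheta$ be the thermal state, with populations $\pi_r=n^r/(n+1)^{r+1}$. A displacement $\beta$ changes it to

$$
\vartheta+\beta X+\beta^*X^\dagger+|\beta|^2Z+\dots,\qquad X=\frac{e^\dagger\vartheta}{n+1},\quad Z=\partial_n\vartheta .
$$

The omitted second-order terms vanish in the phase average.

### 2. The gain from one shot

Let $\rho_l$ be the null state of the record and memory after $l$ shots, and let $\delta\rho_l$ be its change at order $g^2$. Then

$$
\delta\rho_l=\Phi_l\Big(\delta\rho_{l-1}\otimes\vartheta+S_{ll}\,\rho_{l-1}\otimes Z+\sigma\otimes X^\dagger+\sigma^\dagger\otimes X\Big),\tag{D2}
$$

where $\sigma=\sum_{k<l}S_{kl}\,\sigma^{(k)}$. Here $\sigma^{(k)}$ is the output of the first $l-1$ shots when $\vartheta$ is replaced by $X$ in mode $k$.

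The four terms in Eq. (D2) are orthogonal in the norm above. The first two are orthogonal because $\mathrm{Tr}\,Z=0$. The last two occupy different off-diagonals in the photon number of $e_l$.

Write $p_i$ for the eigenvalues of the $D\times D$ block of $\rho_{l-1}$ belonging to the record $y$, so that $\sum_{y,i}p_i=1$. We use

$$
\|Z\|^2=\frac1{n(n+1)},\qquad X_{r+1,r}=\frac{\sqrt{r+1}\,\pi_r}{n+1},\qquad \sum_r(r+1)\pi_r=n+1 .
$$

Monotonicity under $\Phi_l$ then gives

$$
\|\delta\rho_l\|^2\le\|\delta\rho_{l-1}\|^2+\frac{S_{ll}^2}{n(n+1)}+4\|\sigma\|_*^2,\tag{D3}
$$

$$
\|\sigma\|_*^2=\sum_{y,i,j}\frac{|\sigma_{ij}|^2}{(n+1)p_i+np_j}.
$$

### 3. Integration over the detuning

The null state does not depend on $\Delta$, so Parseval's theorem applies to both increments in Eq. (D3). The first gives

$$
\int d\Delta\,S_{ll}^2\le2\pi\Big(\frac{Ng^2}{\gamma}\Big)^2\frac{2\tau}3 .
$$

Shots start at least $\tau$ apart, so $\sum_ku(s-t_l+t_k)\le1$. Convexity of the squared norm then gives

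$$
\int d\Delta\,\|\sigma\|_*^2\le2\pi\Big(\frac{Ng^2}{\gamma}\Big)^2\tau\,\Sigma,\qquad
\Sigma=\sum_{k<l}w_k\|\sigma^{(k)}\|_*^2,
$$

where $w_k=\tau^{-1}\int ds\,C(s)^2\,u(s-t_l+t_k)$. These weights satisfy $0\le w_k\le1$ and

$$
\sum_kw_k\le\tau^{-1}\int_0^\infty C(s)^2\,ds=\Lambda .
$$

Each shot takes at least a time $\tau$. Summing Eq. (D3) over shots therefore gives

$$
\mathcal R/\mathcal R_0\le\tfrac23+4n\max_l\Sigma.\tag{D4}
$$

### 4. Use of the memory dimension

Let $\Psi$ be the channel of the first $l-1$ shots and $\Theta$ the product thermal state of their bath modes. The block operator

$$
\begin{pmatrix}\Theta&\Theta e_k\\ e_k^\dagger\Theta&e_k^\dagger\Theta e_k\end{pmatrix}
$$

is positive and remains positive under $\Psi$. Also $e_k^\dagger\Theta e_k=\frac{n+1}n\,\hat n_k\Theta$, where $\hat n_k=e_k^\dagger e_k$. Positivity of the $2\times2$ minors gives

$$
\sum_kw_k|\sigma^{(k)}_{ij}|^2\le\frac{p_j\,Q_i}{n(n+1)},\tag{D5}
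$$

where $Q_i=\langle i|\Psi(\hat Q\Theta)|i\rangle$ and $\hat Q=\sum_kw_k\hat n_k$.

Since $\sum_{y,i}Q_i=\langle\hat Q\rangle\le n\Lambda$, the terms with $i=j$ contribute at most $\Lambda$ to $\Sigma$.

For $i\ne j$, suppose that $\hat Q\le\xi+\hat E$, with $\xi\ge0$ a number and $\hat E\ge0$ number-diagonal. Then $Q_i\le\xi p_i+E_i$, where $E_i=\langle i|\Psi(\hat E\Theta)|i\rangle$. In the denominator of $\|\cdot\|_*^2$, we keep $(n+1)p_i$ for the first part and $np_j$ for the second. Each index has only $D-1$ partners, so

$$
\Sigma\le\Lambda+\sum_y\sum_{i\ne j}\Big(\frac{\xi p_j}n+\frac{E_i}{n^2}\Big)
=\Lambda+\frac{D-1}n\Big(\xi+\frac{\langle\hat E\rangle}n\Big).\tag{D6}
$$

We make two choices of $\xi$ and $\hat E$.

(i) Give each photon in mode $k$ the weight $w_k$. For weights in $[0,1]$, Bonferroni's inequality reads

$$
0\le\prod(1-w)\le1-\sum w+\sum_{\rm pairs}ww' .
$$

We may therefore take $\xi=1$ and let $\hat E$ be the sum over photon pairs. Its thermal mean is

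$$
\langle\hat E\rangle=\frac{n^2}2\Big[\Big(\sum_kw_k\Big)^2+\sum_kw_k^2\Big]\le\frac{n^2}2\Lambda(\Lambda+1).
$$

(ii) Since $t\le2^t$, we may take $\hat E=2^{\hat Q-\xi}$. For $n\le1/2$,

$$
\langle2^{\hat Q}\rangle=\prod_k\frac1{1-n(2^{w_k}-1)}\le\prod_k\frac1{1-nw_k}\le e^{2n\Lambda}.
$$

The choice $\xi=\log_2(1/n)+3n\Lambda$ then gives $\langle\hat E\rangle\le n$.

The better of the two choices yields $\Sigma\le\Lambda+\kappa(D-1)/n$. Inserting this in Eq. (D4) proves Eq. (18).
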